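\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\ep{\textsf{E}}
\def\ee{\mathbf{e}}
\def\re{\operatorname{Re}}

\begin{document}

\title{\bf Strong Invariance Principle for Dirichlet Series\\ with a Single Random Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be uniform on $[0,1)$ and let $P$ be an integer polynomial of degree at least two. For every sequence $\{a_n\}$ satisfying two size conditions, we approximate the partial sums of
$$
\sum_n n^{-1/2}\re\{a_ne^{2\pi iP(n)\theta}\}
$$
almost surely by a time-changed Brownian motion, with a power saving in the variance scale. It follows that the strong invariance principles known for Dirichlet series with independent coefficients also hold for series such as
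$$
\sum_p\frac{\cos(2\pi p^2\theta)}{p^{s+1/2}}\qquad\text{and}\qquad
\sum_n\frac{\mu(n)\cos(2\pi n^2\theta)}{n^{s+1/2}},
$$
which depend on just one random number. Central limit theorems, laws of the iterated logarithm and Chung's law are deduced. The theorem fails in degree one, and the second size condition cannot be dropped. For quadratic $P$, the sharp fourth moment inequality for the squares just fails to give the result, and we prove a moment inequality that replaces it.
\end{abstract}

\section{Main results}

Throughout, $\theta$ is uniformly distributed on $[0,1)$, $P$ is a polynomial of degree $d\ge2$ with integer coefficients, and $p$ denotes a prime. Put $\ee(x)=e^{2\pi ix}$ and $\log x=\ln(x\vee e)$. Let $\{a_n;n\ge1\}$ be non-random complex numbers such that
\begin{align}
&\sum_{n\le N}|a_n|^2=O(N),\label{eq:A1}\\
&\sum_{n\le N}|a_n|^r=O\big(N(\log N)^A\big)\quad\text{for some }r>2\text{ and }A\ge0.\label{eq:A2}
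\end{align}
We study the Dirichlet series
\begin{equation}\label{eq:Y}
Y(s)=Y_\alpha(s)=\sum_{n=1}^\infty\frac{(\log n)^\alpha}{n^{s+1/2}}\,\xi_n,
\qquad \xi_n=\sqrt2\,\re\{a_n\ee(P(n)\theta)\},\qquad s>0,
\end{equation}
and, for arbitrary complex numbers $z_p$ of modulus one, the prime Dirichlet series
\begin{equation}\label{eq:X}
X(s)=\sum_p\frac{\sqrt2\,\re\{z_p\ee(P(p)\theta)\}}{p^{s+1/2}},\qquad s>0.
\end{equation}
The latter is $Y_{-1/2}(s)$ with $a_p=z_p\sqrt{\log p}$ and $a_n=0$ off the primes.

When the coefficients are independent and identically distributed, the behavior of these series as $s\to0$ is well understood. Laws of the iterated logarithm (LILs) and functional central limit theorems (FCLTs) are due to Aymone et al.\ \cite{AFM}, Buraczewski et al.\ \cite{BDIM}, Iksanov and Kostohryz \cite{IK} and Dong and Iksanov \cite{DI}. Zhang \cite{Zhang} recently obtained such results from strong invariance principles. His proofs start from the strong approximation of sums of independent variables. That tool is not available for \eqref{eq:Y}, where every coefficient is a function of the same number $\theta$.

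For trigonometric series, the central limit theorem and the LIL go back to Salem and Zygmund \cite{SZ} and Erd\H os and G\'al \cite{EG}. Strong approximations were given by Philipp and Stout \cite{PS} and Takahashi \cite{Tak}. These theorems assume gap conditions which force the frequencies to grow faster than every polynomial. Polynomial frequencies can behave quite differently: the sums $N^{-1/2}\sum_{n\le N}\ee(n^2\theta)$ are not asymptotically normal (Jurkat and Van Horne \cite{JVH}). We show that, with the weights of a Dirichlet series at its critical point, every nonlinear polynomial does give Brownian behavior. No arithmetic information about the $a_n$ is needed.

Write
$$
T(y)=\sum_{n\le e^y}\frac{\xi_n}{\sqrt n},\qquad
V(y)=\sum_{n\le e^y}\frac{|a_n|^2}{n},\qquad
\gamma=\begin{cases}3/8,&d=2,\\ 1/4,&d\ge3.\end{cases}
$$
All Brownian motions below live on an enlargement of the probability space that carries $\theta$. The main result is the following.

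\begin{theorem}\label{th:1}
Under \eqref{eq:A1} and \eqref{eq:A2}, there is a standard Brownian motion $W$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:th1}
T(y)-W(V(y))=O(y^{\gamma+\epsilon})\quad a.s.\text{ as }y\to\infty.
\end{equation}
\end{theorem}

For the Dirichlet series we assume in addition that
\begin{equation}\label{eq:A3}
V(y)=\sigma^2y+O(y^{1/2})\quad\text{for some }\sigma>0.
\end{equation}
Conditions \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3} involve only $|a_n|$. They hold with $\sigma=1$ for every sequence of modulus one, and with $\sigma^2=6/\pi^2$ for the M\"obius function. By the theorems of Chebyshev and Mertens, they hold with $\sigma=1$ for the sequence that defines $X(s)$.

\begin{theorem}\label{th:2}
Let $\alpha=-1/2$. Under \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3}, there is a standard Brownian motion $B$ such that
\begin{equation}\label{eq:th2}
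Y(s)-\sigma B(\log(1/s))=O\Big(\sqrt{\log\log(1/s)}\Big)\quad a.s.\text{ as }s\to0.
\end{equation}
In particular, this holds for $X(s)$ with $\sigma=1$.
\end{theorem}

This is the rate obtained in \cite{Zhang} for independent coefficients with $\ep[\xi^2(\log|\xi|)^{1+\epsilon}]<\infty$. It gives the FCLT, the LIL and Chung's LIL.

\begin{corollary}\label{cor:1}
In the setting of Theorem \ref{th:2}, the process $\big(Y(s^t)/\sqrt{\log(1/s)}\big)_{t\ge0}$ converges in distribution in $C[0,\infty)$ to $(\sigma B(t))_{t\ge0}$ as $s\to0$. Moreover, for almost every $\theta$,
\begin{align*}
&\limsup_{s\to0}\frac{\pm Y(s)}{\sqrt{2\log(1/s)\log\log\log(1/s)}}=\sigma,\\
&\liminf_{s\to0}\sqrt{\frac{\log\log\log(1/s)}{\log(1/s)}}\ \sup_{s\le t\le1}|Y(t)|=\frac{\sigma\pi}{\sqrt8}.
\end{align*}
\end{corollary}

In the noncritical case the approximating process is a Laplace transform of white noise.

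\begin{theorem}\label{th:3}
Let $\alpha>-1/2$. Under \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3}, there is a standard Brownian motion $B$ such that, for every $\nu<(\frac12-\gamma)\wedge(\alpha+\frac12)$,
\begin{equation}\label{eq:th3}
s^{\alpha+1/2}\Big(Y(s)-\sigma\int_0^\infty y^\alpha e^{-sy}\,dB(y)\Big)=O(s^\nu)\quad a.s.\text{ as }s\to0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:2}
In the setting of Theorem \ref{th:3}, put $\sigma_\alpha^2=\sigma^2\Gamma(2\alpha+1)/2^{2\alpha+1}$. Then $s^{\alpha+1/2}Y(s)$ converges in distribution to $N(0,\sigma_\alpha^2)$, and for almost every $\theta$,
$$
\limsup_{s\to0}\frac{\pm s^{\alpha+1/2}Y(s)}{\sqrt{2\log\log(1/s)}}=\sigma_\alpha .
$$
Also, for almost every $\theta$, the series $\sum_na_n\ee(P(n)\theta)n^{-z}$ converges for $\re z>1/2$ and has the line $\re z=1/2$ as its natural boundary.
\end{corollary}

For example, for almost every $\theta$,
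$$
\limsup_{s\to0}\sqrt{\frac{s}{\log\log(1/s)}}\ \sum_{n=1}^\infty\frac{\mu(n)\cos(2\pi n^2\theta)}{n^{s+1/2}}=\frac{\sqrt3}{\pi}.
$$

The proof has an arithmetic part and a probabilistic part. The arithmetic part bounds a moment of order greater than two for the block of terms with $e^{j-1}<n\le e^j$. For $d\ge3$, known counts of solutions of $P(n_1)+P(n_2)=P(n_3)+P(n_4)$ suffice. For $d=2$ we meet Rudin's open problem \cite{Rudin} of whether the squares form a $\Lambda(q)$ set for $2<q<4$. Lewko \cite{Lewko} recently bounded the $\Lambda(4)$ constant of the first $N$ squares by a power of $\log N$. Demeter \cite{Demeter} and Wang and Xiong \cite{WX} found its exact order, $(\log N)^{1/4}$. Inserted into our argument, this sharp bound gives only $\gamma=1/2$, which is useless. Proposition \ref{prop:squares} goes past this point for the coefficients that occur here.

In the probabilistic part, we run the heat equation along a Brownian path on the circle that ends at $\theta$. This produces a continuous martingale close to $T(y)$, and we show that its quadratic variation is close to $V(y)$. The general idea of attaching a martingale to a trigonometric series or a harmonic function is classical; see \cite{PS} and Ba\~nuelos et al.\ \cite{BKM}.

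Section \ref{sec:trig} contains the moment estimates, and Section \ref{sec:mart} proves Theorem \ref{th:1}. Section \ref{sec:dir} treats the Dirichlet series. Section \ref{sec:rem} shows that the hypotheses are needed and describes what is left open.

\section{Trigonometric polynomials with polynomial frequencies}\label{sec:trig}

We write $\|\cdot\|_q$ for the norm of $L^q[0,1)$, $\widehat F(h)$ for Fourier coefficients, and $\tau(h)$ for the number of divisors of $h$. Constants $C,c>0$ may change from line to line and may depend on the fixed data.

\begin{proposition}\label{prop:squares}
Let $K\ge0$, $N\ge2$ and $S(x)=\sum_{n\le N}b_n\ee(n^2x)$, where
$$
\sum_{n\le N}|b_n|^2\le1,\qquad \max_{n\le N}|b_n|\le(\log N)^KN^{-1/2}.
$$
Then $\|S\|_{16/5}\le C_K(\log N)^{1/16}\log\log N$.
\end{proposition}

Interpolation with the sharp $L^4$ bound would give the exponent $3/16$ in place of $1/16$.

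For the rest of this section, suppose that $P$ has a positive leading coefficient. Fix $n_0\ge2$ such that $P'>0$ on $[n_0,\infty)$ and
\begin{equation}\label{eq:P}
C^{-1}n^d\le P(n)\le Cn^d,\qquad P(n)-P(m)\ge C^{-1}(n^d-m^d)\qquad(n\ge m\ge n_0).
\end{equation}
Let $I_j=\{n:e^{j-1}<n\le e^j\}$ for $j\ge1$. Let $c_n$ be complex numbers, zero for $n<n_0$, with
\begin{equation}\label{eq:c}
\sum_{n\in I_j}|c_n|^2\le C,\qquad |c_n|\le(\log n)^Kn^{-1/2}.
\end{equation}
Set $(q,\kappa)=(16/5,1/16)$ if $d=2$, and $(q,\kappa)=(4,0)$ if $d\ge3$. In both cases
\begin{equation}\label{eq:gamma}
\gamma=1/q+\kappa .
\end{equation}

\begin{proposition}\label{prop:block}
Uniformly over $j\ge1$ and complex numbers $|u_n|\le1$,
\begin{align}
\Big\|\sum_{n\in I_j}u_nc_n\ee(P(n)x)\Big\|_4&\le Cj^{1/4},\label{eq:block4}\\
\Big\|\max_m\Big|\sum_{n\in I_j,\,n\le m}u_nc_n\ee(P(n)x)\Big|\,\Big\|_q&\le Cj^\kappa\log j.\label{eq:blockq}
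\end{align}
\end{proposition}

The next lemma collects the results that we quote. Part (i) is from \cite{Demeter,WX}. Part (ii) was completed by Browning \cite{Browning}, where the earlier contributions for the various degrees are described. Part (iii) is the Carleson--Hunt theorem \cite{Hunt}.

\begin{lemma}\label{lem:known}
\begin{description}
\item[\rm(i)] For all complex $b_n$,
$\big\|\sum_{n\le N}b_n\ee(n^2x)\big\|_4^4\le C\log N\,\big(\sum_{n\le N}|b_n|^2\big)^2$.
\item[\rm(ii)] If $d\ge3$, there is $\delta\in(0,1/2]$ such that $P(n_1)+P(n_2)=P(n_3)+P(n_4)$ has $O(N^{2-\delta})$ solutions in positive integers $n_i\le N$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.
\item[\rm(iii)] For $1<q<\infty$ and $F\in L^q$,
$\big\|\sup_m\big|\sum_{|h|\le m}\widehat F(h)\ee(hx)\big|\big\|_q\le C_q\|F\|_q$.
\end{description}
\end{lemma}

When $d=2$ we put $\delta=1/2$. We shall also use the classical bounds
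$$
\sum_{h\le x}\tau(h)^2\le Cx(\log x)^3,\qquad \sum_{h\le x}\tau(h)^4\le Cx(\log x)^{15}.
$$

\begin{lemma}\label{lem:small}
Let $R_N(h)$ be the number of pairs $n_0\le m<n\le N$ with $P(n)-P(m)=h$. For $0<\rho\le1$,
$$
\sum_{1\le h\le\rho N^d}R_N(h)^2\le CN^2(\log N)^3\big(\rho^{1/d}+N^{-\delta}\big).
$$
\end{lemma}

\begin{proof}
Let $d=2$. Then $n-m$ divides $h$, and $h$ and $n-m$ determine $m$. So $R_N(h)\le\tau(h)$, and the sum is at most $C\rho N^2(\log N)^3$.

Let $d\ge3$. The sum counts ordered couples of pairs with the same difference $h$. Couples of two distinct pairs give solutions of the kind counted in Lemma \ref{lem:known}(ii), so there are $O(N^{2-\delta})$ of them. It remains to count single pairs with $P(n)-P(m)\le\rho N^d$. By \eqref{eq:P}, these satisfy $(n-m)^d\le C\rho N^d$, so there are $O(\rho^{1/d}N^2)$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:squares}]
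Write $L=\log N$, $\ell=\log\log N$ and $F=|S|^2$. For real $Q\ge2$, let $\mathcal Q$ be the set of primes in $(Q,2Q]$. They are odd, and $|\mathcal Q|\ge cQ/\log Q$ by Chebyshev's bounds and Bertrand's postulate. Let $\omega(h)$ be the number of primes of $\mathcal Q$ dividing $h$.

\smallskip
\emph{Step 1.} We claim that, uniformly in $Q$,
\begin{equation}\label{eq:weighted}
\sum_{h\ne0}\omega(h)^4|\widehat F(h)|^2\le C\ell^4L.
\end{equation}
Only $0<|h|\le N^2$ contribute. For these $h$ we have $|\widehat F(h)|\le L^{2K}\tau(|h|)/N$ and $\omega(h)\le2L$. Put $k=\lceil\ell\rceil$. Since $\sum_{p\in\mathcal Q}1/p\le1$,
$$
\#\{1\le h\le N^2:\omega(h)\ge k\}\le\frac{N^2}{k!}\Big(\sum_{p\in\mathcal Q}\frac1p\Big)^k\le\frac{N^2}{k!}.
$$
By the Cauchy--Schwarz inequality, the terms of \eqref{eq:weighted} with $\omega(h)\ge k$ contribute at most
$$
CL^{4K+4}N^{-2}(N^2/k!)^{1/2}(N^2L^{15})^{1/2}\le CL^{4K+12}(k!)^{-1/2}\le C_K,
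$$
because $k!$ grows faster than any fixed power of $L\le e^\ell$. The other terms contribute at most $k^4\|S\|_4^4\le C\ell^4L$, by Lemma \ref{lem:known}(i). This proves \eqref{eq:weighted}.

\smallskip
\emph{Step 2.} We use a pointwise inequality of Lewko \cite[Lemma 3.1]{Lewko}, whose short proof we recall. Put $\mathcal A_pf(x)=p^{-1}\sum_{a=0}^{p-1}f(x+a/p)$. For an odd prime $p$, the evaluation of Gauss sums expresses the Legendre symbol as
$$
\chi_p(h)=\sum_{a=1}^{p-1}\beta_a\ee(ah/p),\qquad|\beta_a|=p^{-1/2}.
$$
If $h$ is a square, then $I\{p\mid h\}+\chi_p(h)=1$. Hence
$$
S(x)=\mathcal A_pS(x)+\sum_{a=1}^{p-1}\beta_aS(x+a/p),
$$
and therefore $|S|\le2\sqrt p\,\mathcal A_p|S|$. Averaging over $p\in\mathcal Q$ gives
\begin{equation}\label{eq:point}
|S|\le\sqrt{8Q}\,\mathcal A|S|,\qquad \mathcal A=\frac1{|\mathcal Q|}\sum_{p\in\mathcal Q}\mathcal A_p .
\end{equation}
The operator $\mathcal A$ is self-adjoint and preserves positivity. It fixes constants, and it multiplies the Fourier coefficient at $h\neq0$ by $\omega(h)/|\mathcal Q|$.

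\smallskip
\emph{Step 3.} For $\lambda>0$ put
$$
G=|S|\,I\{|S|>\lambda\},\qquad m=m(\lambda)=\int G^2\le1 .
$$
Then $\int G\le m/\lambda$ and $G\le F/\lambda$. By \eqref{eq:point} and $\|S\|_2\le1$,
$$
m=\int G|S|\le\sqrt{8Q}\int(\mathcal AG)|S|\le\sqrt{8Q}\,\|\mathcal AG\|_2 .
$$
We do not know the spectrum of $G$, but positivity lets us replace one copy of $G$ by $F$:
$$
\|\mathcal AG\|_2^2=\int G\,\mathcal A^2G\le\frac1\lambda\int G\,\mathcal A^2F
\le\frac{m}{\lambda^2}+\frac{\sqrt m}{\lambda}\,\big\|\mathcal A^2F-\widehat F(0)\big\|_2 .
$$
Here we used $\widehat F(0)\le1$. By \eqref{eq:weighted}, the last norm is at most $C|\mathcal Q|^{-2}\ell^2L^{1/2}$. Thus
\begin{equation}\label{eq:key}
m^2\le\frac{8Qm}{\lambda^2}+C\,\frac{\ell^2(\log Q)^2\sqrt{mL}}{\lambda Q}.
\end{equation}

Let $1\le\lambda\le L$, and suppose that $m\lambda^2\ge32$. Choose $Q=m\lambda^2/16$, which lies in $[2,L^2]$. The first term on the right of \eqref{eq:key} is then $m^2/2$, and $\log Q\le2\ell$. So $m^{5/2}\le C\ell^4L^{1/2}\lambda^{-3}$, that is,
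$$
m(\lambda)\le C\ell^{8/5}L^{1/5}\lambda^{-6/5}.
$$
This bound is also true if $m\lambda^2<32$. For $\lambda>L$ we use $m(\lambda)\le\|S\|_4^4/\lambda^2\le CL/\lambda^2$. Altogether,
$$
\int|S|^{16/5}=\frac65\int_0^\infty\lambda^{1/5}m(\lambda)\,d\lambda
\le C+C\ell^{8/5}L^{1/5}\int_1^L\frac{d\lambda}{\lambda}+CL\int_L^\infty\frac{d\lambda}{\lambda^{9/5}}
\le C\ell^{13/5}L^{1/5}.
$$
Taking the power $5/16$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $F_j(x)$ be the sum in \eqref{eq:block4}. If $d\ge3$, expand the fourth power and use \eqref{eq:c} and Lemma \ref{lem:known}(ii):
$$
\|F_j\|_4^4\le2\Big(\sum_{n\in I_j}|c_n|^2\Big)^2+Cj^{4K}e^{-2j}e^{(2-\delta)j}\le C.
$$

If $P(n)=an^2+bn+c$, then $4aP(n)=(2an+b)^2+4ac-b^2$. So
$$
|F_j(4ax)|=\Big|\sum_{n\in I_j}u_nc_n\ee\big((2an+b)^2x\big)\Big|.
$$
The numbers $2an+b$ with $n\in I_j$ and $n\ge n_0$ are distinct positive integers not exceeding $N=Ce^j$. The substitution $x\mapsto4ax$ preserves all norms. After dividing by a constant, we may apply Lemma \ref{lem:known}(i) and Proposition \ref{prop:squares}. They give $\|F_j\|_4\le Cj^{1/4}$ and $\|F_j\|_{16/5}\le Cj^{1/16}\log j$.

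In both cases, the sums in \eqref{eq:blockq} are Fourier partial sums of $F_j$, since $P$ is positive and increasing on $[n_0,\infty)$. So Lemma \ref{lem:known}(iii) gives \eqref{eq:blockq}.
\end{proof}

\section{Strong approximation of the partial sums}\label{sec:mart}

We now prove Theorem \ref{th:1}. Norms of random variables are written $\|\cdot\|_{L_q}$. We use the following standard consequence of the Gaussian tail bound and the Borel--Cantelli lemma: for a Brownian motion $W$,
\begin{equation}\label{eq:incr}
\sup_{u,v\ge0}\frac{|W(u)-W(v)|}{\sqrt{(1+|u-v|)\log(u+v)}}<\infty\quad a.s.
\end{equation}
By \eqref{eq:A1}, $V(y+1)-V(y)=O(1)$ and $V(y)=O(y)$. Hence a bounded change in $T$ and $V$ does not affect \eqref{eq:th1}.

We make three reductions. First, replacing $(P,a_n)$ by $(-P,\overline{a_n})$ if necessary, we assume that the leading coefficient of $P$ is positive. Second, we set $a_n=0$ for $n<n_0$. The $\xi_n$ are then orthogonal, with $\ep\xi_n^2=|a_n|^2$. Third, choose $K$ with $K(r-2)\ge A+4$. By \eqref{eq:A2},
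$$
\sum_{n\in I_j}\frac{|a_n|^2}{n}\,I\{|a_n|>(\log n)^K\}\le Cj^{-4}.
$$
By the Rademacher--Menshov theorem, the terms with $|a_n|>(\log n)^K$ form an almost surely convergent subseries of $\sum\xi_n/\sqrt n$. They also contribute $O(1)$ to $V$, so we may discard them. After these reductions, $c_n=a_n/\sqrt n$ satisfies \eqref{eq:c}.

Let $w$ be a standard Brownian motion on $[0,1]$, independent of $\theta$, and put $\zeta=\theta-w(1)$ modulo $1$. Then $\zeta$ is uniform and independent of $w$. For $y\ge0$ define
$$
t(y)=1-e^{-2dy},\qquad Z_y=\zeta+w(t(y))\pmod 1,\qquad
\mathcal G_y=\sigma\big(\zeta,\,w(t):t\le t(y)\big).
$$
Each $Z_y$ is uniform. For $z\le y$ and integers $h$,
\begin{equation}\label{eq:heat}
\ep[\ee(hZ_y)\mid\mathcal G_z]=\ee(hZ_z)\exp\{-2\pi^2h^2(e^{-2dz}-e^{-2dy})\}.
\end{equation}
Put $v_n(y)=P(n)e^{-dy}$ and
$$
M_y=\sqrt2\,\re\sum_nc_ne^{-2\pi^2v_n(y)^2}\ee(P(n)Z_y).
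$$
On bounded intervals of $y$, this series converges uniformly, and so do all its derivatives in $y$ and in the space variable. By \eqref{eq:heat}, $M$ is a continuous martingale. By It\^o's formula, its quadratic variation is $\langle M\rangle_y=\int_0^yf_z(Z_z)^2\,dz$, where
$$
f_y(x)=\sqrt2\,\re\sum_nic_n\psi(v_n(y))\ee(P(n)x),\qquad
\psi(v)=2\pi\sqrt{2d}\,ve^{-2\pi^2v^2}.
$$
For $n\in I_j$ with $n\ge n_0$, \eqref{eq:P} gives
\begin{equation}\label{eq:v}
C^{-1}e^{d(j-y)}\le v_n(y)\le Ce^{d(j-y)},\qquad\psi(v_n(y))\le Ce^{-|j-y|}.
\end{equation}
Summing Proposition \ref{prop:block} over $j$, we obtain
\begin{equation}\label{eq:f}
\|f_y\|_4\le C(1+y)^{1/4},\qquad\|f_y\|_q\le C(1+y)^\kappa\log y .
\end{equation}

The first lemma compares the martingale with the partial sums.

\begin{lemma}\label{lem:MT}
For every $\epsilon>0$, $\sup_{k\le y\le k+1}|T(y)-M_k|=O(k^{\gamma+\epsilon})$ a.s.\ as $k\to\infty$ through the integers.
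\end{lemma}

\begin{proof}
We have $Z_k=\theta+e^{-dk}\eta_k$ modulo $1$, where $\eta_k=e^{dk}(w(t(k))-w(1))$ is standard normal and independent of $\theta$. Therefore
$$
M_k-T(k)=\sqrt2\,\re\sum_nu_nc_n\ee(P(n)\theta),\qquad
u_n=e^{-2\pi^2v_n(k)^2}\ee(v_n(k)\eta_k)-I\{n\le e^k\}.
$$
By \eqref{eq:v}, $|u_n|\le C(1+|\eta_k|)e^{-|j-k|}$ for $n\in I_j$ with $n\ge n_0$. Condition on $\eta_k$, apply \eqref{eq:blockq} to each block, and sum over $j$. This gives $\|M_k-T(k)\|_{L_q}\le Ck^\kappa\log k$.

The same bound holds for $\sup_{k\le y\le k+1}|T(y)-T(k)|$, by \eqref{eq:blockq} with $j=k+1$. In view of \eqref{eq:gamma}, the probability that either quantity exceeds $k^{\gamma+\epsilon}$ is at most $Ck^{-1-q\epsilon}(\log k)^q$. This is summable in $k$.
\end{proof}

The second lemma says that the conditional variance quickly forgets the past.

\begin{lemma}\label{lem:memory}
There are $C,c>0$ such that, for $1\le g\le y$,
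$$
\big\|\ep[f_y(Z_y)^2\mid\mathcal G_{y-g}]-\ep f_y(Z_y)^2\big\|_{L_2}\le Cy^Ce^{-cg}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:f}, we may assume that $g$ is large. Let $f^*$ be the part of $f_y$ formed by the terms with $|\ln n-y|\le\delta g/8$. By \eqref{eq:block4} and \eqref{eq:v},
$$
\|f^*\|_4\le Cy^{1/4},\qquad\|f_y-f^*\|_4\le Cy^{1/4}e^{-\delta g/16}.
$$
So $\Phi=(f^*)^2$ satisfies $\|f_y^2-\Phi\|_2\le Cy^{1/2}e^{-\delta g/16}$, and it suffices to treat $\Phi$ in place of $f_y^2$. By \eqref{eq:heat} and Parseval's identity, the square of the norm to be estimated is then
\begin{equation}\label{eq:pars}
\sum_{h\ne0}|\widehat\Phi(h)|^2\exp\{-4\pi^2h^2e^{-2d(y-g)}(1-e^{-2dg})\}.
\end{equation}

Put $H=e^{d(y-g/2)}$ and $N=e^{y+\delta g/8}$. The terms with $|h|>H$ contribute at most
$$
\|\Phi\|_2^2\exp(-e^{dg})\le Cy\exp(-e^{dg}).
$$
The frequencies of $\Phi$ have the form $\pm(P(n)+P(m))$ or $P(n)-P(m)$. For large $g$, those of the first kind exceed $H$ in absolute value, by \eqref{eq:P}. The coefficients occurring in $f^*$ satisfy $|c_n|^2\le Cy^{2K}e^{\delta g/4}/N$. Hence
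$$
|\widehat\Phi(h)|\le Cy^{2K}e^{\delta g/4}R_N(|h|)/N\qquad(0<|h|\le H).
$$
Apply Lemma \ref{lem:small} with $\rho=H/N^d\le e^{-dg/2}$. Since $N^{-\delta}\le e^{-\delta g}$ and $\delta\le1/2$, the terms of \eqref{eq:pars} with $|h|\le H$ contribute at most
$$
Cy^{4K+3}e^{\delta g/2}\big(e^{-g/2}+e^{-\delta g}\big)\le Cy^{4K+3}e^{-\delta g/2}.
$$
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:QV}
For every $\epsilon>0$, $\langle M\rangle_k-V(k)=O(k^{2\gamma+\epsilon})$ a.s.
\end{lemma}

\begin{proof}
The derivative of $e^{-4\pi^2v_n(y)^2}$ in $y$ is $\psi(v_n(y))^2$. By orthogonality,
$$
\ep\langle M\rangle_k=\sum_n|c_n|^2\big(e^{-4\pi^2v_n(k)^2}-e^{-4\pi^2P(n)^2}\big).
$$
By \eqref{eq:v}, $e^{-4\pi^2v_n(k)^2}=I\{n\le e^k\}+O(e^{-|j-k|})$ for $n\in I_j$ with $n\ge n_0$. So \eqref{eq:c} gives $\ep\langle M\rangle_k=V(k)+O(1)$.

Let $D_k=\langle M\rangle_k-\langle M\rangle_{k-1}$. By \eqref{eq:f} and Minkowski's inequality,
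$$
\|D_k\|_{L_{q/2}}\le Ck^{2\kappa}(\log k)^2.
$$
Fix $0<\epsilon<1/2$. Let $J$ be a large power of $2$, and put $g=\lceil J^\epsilon\rceil$. For $J<k\le2J$, write
$$
D_k-\ep D_k=\sum_{i=0}^{g-1}\big(\ep[D_k\mid\mathcal G_{k-i}]-\ep[D_k\mid\mathcal G_{k-i-1}]\big)
+\big(\ep[D_k\mid\mathcal G_{k-g}]-\ep D_k\big).
$$
By Lemma \ref{lem:memory}, the last term has $L_2$ norm at most $CJ^Ce^{-cg}\le C/J$.

For each fixed $i$, the $i$-th terms form a martingale difference sequence in $k$. Since $1<q/2\le2$, the inequalities of Doob and of von Bahr and Esseen \cite{vBE} apply to it. Summing over $i$, we get
$$
\Big\|\max_{J<l\le2J}\Big|\sum_{J<k\le l}(D_k-\ep D_k)\Big|\,\Big\|_{L_{q/2}}
\le CgJ^{2/q+2\kappa}(\log J)^2+C\le CJ^{2\gamma+2\epsilon}.
$$
By Markov's inequality and the Borel--Cantelli lemma, this maximum is almost surely at most $J^{2\gamma+3\epsilon}$ for all large powers $J$ of $2$. Summing over these powers gives $\langle M\rangle_k-\ep\langle M\rangle_k=O(k^{2\gamma+3\epsilon})$ a.s. As $\epsilon$ is arbitrary, the lemma is proved.
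\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, after a further enlargement of the space there is a standard Brownian motion $W$ with $M_y-M_0=W(\langle M\rangle_y)$.

Let $k\le y\le k+1$. By Lemma \ref{lem:QV}, the times $\langle M\rangle_k$ and $V(y)$ are both $O(k)$, and they differ by $O(k^{2\gamma+\epsilon})$. Lemma \ref{lem:MT} and \eqref{eq:incr} now give
$$
T(y)=W(\langle M\rangle_k)+O(k^{\gamma+\epsilon})=W(V(y))+O(k^{\gamma+\epsilon})\quad a.s.
$$
This is \eqref{eq:th1}.
\end{proof}

\section{Dirichlet series: the critical and noncritical cases}\label{sec:dir}

As in \cite{Zhang}, we pass from partial sums to Dirichlet series by Abel summation. Assume \eqref{eq:A3}, and put $B_0(y)=W(\sigma^2y)/\sigma$, which is a standard Brownian motion. Fix $\rho\in(\gamma,1/2)$. By Theorem \ref{th:1} and \eqref{eq:incr},
$$
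\Delta(y):=T(y)-\sigma B_0(y)=O(y^\rho)\quad a.s.
$$
In particular $T(y)=O(y)$, so almost surely \eqref{eq:Y} converges for all $s>0$. Apart from its first two terms, $Y(s)$ equals $\int_1^\infty y^\alpha e^{-sy}\,dT(y)$. Integration by parts gives, almost surely and uniformly for $0<s\le1$,
\begin{align}
Y(s)-\sigma\int_1^\infty y^\alpha e^{-sy}\,dB_0(y)
&=O(1)-\int_1^\infty\Delta(y)(\alpha-sy)y^{\alpha-1}e^{-sy}\,dy\nonumber\\
&=\begin{cases}O(1),&\alpha+\rho<0,\\ O(\log(1/s)),&\alpha+\rho=0,\\ O(s^{-\alpha-\rho}),&\alpha+\rho>0.\end{cases}\label{eq:abel}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:2}]
For $\alpha=-1/2$, the error in \eqref{eq:abel} is $O(1)$. The process $B(u)=\int_1^{e^u}y^{-1/2}\,dB_0(y)$ is a standard Brownian motion. With $U=\ln(1/s)$,
$$
\int_1^\infty y^{-1/2}e^{-sy}\,dB_0(y)=\int_0^\infty e^{-se^u}\,dB(u)=\int_{-U}^\infty B(U+v)\,e^{v-e^v}\,dv .
$$
The function $e^{v-e^v}$ is a probability density on the real line with exponentially decaying tails. By \eqref{eq:incr}, the last integral differs from $B(U)$ by at most
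$$
C\int_{-U}^\infty\sqrt{(1+|v|)\log(2U+|v|)}\,e^{v-e^v}\,dv+e^{-U}|B(U)|=O\big(\sqrt{\log U}\big)\quad a.s.
$$
This proves \eqref{eq:th2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Take $B=B_0$. The process $y\mapsto\int_0^yz^\alpha\,dB(z)$ is continuous, because $\alpha>-1/2$. Integrating by parts against it shows that $\int_0^1y^\alpha e^{-sy}\,dB(y)$ is almost surely bounded for $0<s\le1$. By \eqref{eq:abel}, the left side of \eqref{eq:th3} is therefore
$$
O\big(s^{\alpha+1/2}\log(1/s)+s^{1/2-\rho}\big).
$$
It remains to take $\rho$ close to $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
The error in \eqref{eq:th2} is negligible on each of the three scales in Corollary \ref{cor:1}. So that corollary follows from Brownian scaling and from the LIL and Chung's LIL for Brownian motion \cite{CR}.

For Corollary \ref{cor:2}, consider
$$
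G(u)=\sigma e^{-(\alpha+1/2)u}\int_0^\infty y^\alpha\exp(-ye^{-u})\,dB(y).
$$
This is a centered stationary Gaussian process with covariance $\sigma_\alpha^2(\cosh(u/2))^{-2\alpha-1}$. The covariance is smooth and decays exponentially, so $\limsup_{u\to\infty}\pm G(u)/\sqrt{2\ln u}=\sigma_\alpha$ a.s.\ (Pickands \cite{Pickands}). By Theorem \ref{th:3},
$$
s^{\alpha+1/2}Y(s)-G(\ln(1/s))\to0\quad a.s.
$$
This gives the central limit theorem and the LIL.

Finally, let $D(z)=\sum_na_n\ee(P(n)\theta)n^{-z}$. Applying Theorem \ref{th:1} to $a_n$ and to $ia_n$ shows that $D$ almost surely converges for $\re z>1/2$. Now apply the LIL with $\alpha=0$ to the coefficients $a_nn^{-it}$, for each rational $t$. Almost surely, $D(1/2+s+it)$ is unbounded as $s\to0$ for all these $t$. Hence $D$ cannot be continued across any point of the line.
\end{proof}

\section{Remarks}\label{sec:rem}

\emph{(a) The hypotheses are needed.}
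If $P(n)=n$ and $a_n=1$, then $T(y)$ converges for every $\theta\ne0$, while $V(y)\sim y$. So Theorem \ref{th:1} is false in degree one.

Condition \eqref{eq:A2} cannot be dropped, even for $P(n)=n^2$. We adapt the example of Erd\H os and Fortet (see Kac \cite{Kac}). For $m=4,8,16,\dots$ and $m\le j\le2m-2$, put
$$
n_j^\pm=2^j\pm2^{2m-2-j}.
$$
Let $a_n=\sqrt n$ at these integers and $a_n=0$ elsewhere. Then \eqref{eq:A1} holds. We have $(n_j^+)^2-(n_j^-)^2=4^m$ for every $j$ in the group belonging to $m$. The increment of $V$ over this group is $2(m-1)$. The increment of $T$, divided by $\sqrt{2(m-1)}$, is $F_mG_m$, where
$$
F_m=\sqrt2\cos(\pi4^m\theta),\qquad
G_m=\sqrt{\frac2{m-1}}\sum_{j=m}^{2m-2}\cos\big(2\pi(4^j+4^{2m-2-j})\theta\big).
$$
Both factors have nonnegative Fourier coefficients. Hence
$$
\ep(F_mG_m)^4\ge\ep F_m^4\,\ep G_m^4\ge\frac32\cdot\frac{3(m-2)}{m-1}\to\frac92 .
$$
The frequencies of $G_m$ are lacunary with ratio greater than $3$, so the sixth moments of $F_mG_m$ are bounded. Thus $F_mG_m$ does not converge in distribution to $N(0,1)$. It follows that \eqref{eq:th1} fails for this sequence, even with the error $o(y^{1/2})$.

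\medskip
\emph{(b) For the squares, the exponent cannot be below $1/4$.}
Let $P(n)=n^2$ and $a_n=1$. We show that, for every Brownian motion $W$,
\begin{equation}\label{eq:lower}
\limsup_{y\to\infty}y^{-1/4}|T(y)-W(V(y))|=\infty\quad a.s.
\end{equation}
The cause is the large values of theta sums, studied by Fiedler et al.\ \cite{FJK}. By the theorem of Duffin and Schaeffer \cite{DS}, for almost every $\theta$ there are infinitely many reduced fractions $h/k$ with $k\equiv1\pmod4$ and
$$
|\theta-h/k|\le\frac1{k^2\ln k\,\ln\ln k}.
$$
Put $N=k(\ln k)^{1/2}(\ln\ln k)^{1/4}$, so that $N^2|\theta-h/k|\to0$ and $N/k\to\infty$. Fix a smooth function $\phi\ge0$, not identically zero, supported in $[1,2]$. The Gauss sums $\sum_{n\bmod k}\ee((hn^2+ln)/k)$ have modulus $\sqrt k$, and they equal $\pm\sqrt k$ when $l=0$. Poisson summation therefore gives
$$
\sum_n\phi(n/N)\frac{\ee(n^2\theta)}{\sqrt n}=\pm\sqrt{N/k}\,\Big(\int\phi(v)v^{-1/2}\,dv+o(1)\Big).
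$$
By Abel summation, the oscillation of $T$ on $[\ln N,\ln2N]$ is at least $c(\ln N)^{1/4}(\ln\ln N)^{1/8}$. By \eqref{eq:incr}, the oscillation of $W(V(\cdot))$ there is $O(\sqrt{\ln\ln N})$. This proves \eqref{eq:lower}.

\medskip
\emph{(c) What is not proved.}
For $d=2$, we locate the best exponent in Theorem \ref{th:1} only between $1/4$ and $3/8$. If Rudin's conjecture is true, then \eqref{eq:blockq} holds with $\kappa=0$ for every $q<4$, and Section \ref{sec:mart} yields the exponent $1/4$. We make no claim of optimality for $d\ge3$.

We do not settle the precise Chung LIL for $\alpha>-1/2$ conjectured in \cite{Zhang}. The error $s^\nu$ in Theorem \ref{th:3} is much smaller than the scale of that law, so for the series \eqref{eq:Y} the question is reduced to the same Gaussian problem. Finally, our method says nothing about linear phases with arithmetic coefficients, such as $\sum_n\mu(n)\cos(2\pi n\theta)n^{-s-1/2}$.

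\end{document}
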